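\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\mad}{mad}

\title{Defective choosability of sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(k,d)^*$-choosable if it can be colored from any lists of size $k$ so that every vertex has at most $d$ neighbors of its own color. Havet and Sereni asked which bound on the maximum average degree guarantees this property. We solve their problem for bipartite graphs, for all $k\ge2$ and $d\ge0$. Every bipartite graph with maximum average degree at most $2k-\frac{2}{d+1}$ is $(k,d)^*$-choosable, and this bound is sharp at every girth. In particular, bipartite planar graphs of girth at least $6$ are $(2,1)^*$-choosable.
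\end{abstract}

\maketitle

\section{Introduction}

The greedy algorithm shows that a graph $G$ with maximum average degree $\mad(G)<k$ is $k$-choosable, and $K_{k+1}$ shows that this cannot be improved. For bipartite graphs much more is true. Alon and Tarsi~\cite{AT92} proved that a bipartite graph with $\mad(G)\le 2k-2$ is $k$-choosable. Alon, Kostochka, Reiniger, West and Zhu~\cite{AKRWZ16} showed that this bound is sharp, even for graphs of large girth.

Eaton and Hull~\cite{EH99} and \v{S}krekovski~\cite{S99} relaxed list coloring by allowing monochromatic edges. A coloring has {\em defect} $d$ if every vertex has at most $d$ neighbors of its own color. It has {\em clustering} $c$ if every monochromatic component has at most $c$ vertices. Thus clustering $d+1$ implies defect $d$. A graph is {\em $(k,d)^*$-choosable} if it has a coloring with defect $d$ from any lists of size $k$. Havet and Sereni raised the following problem.

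\begin{prob}[Havet and Sereni, \cite{HS06}]\label{prob}
Determine the largest $M(k,d)$ such that every graph with maximum average degree less than $M(k,d)$ is $(k,d)^*$-choosable.
\end{prob}

Work on this problem has gone in two directions. The first is to find general bounds. For $k\ge 2$, Havet and Sereni~\cite{HS06} proved that $M(k,d)\ge k+\frac{kd}{k+d}$, and that $M(k,d)$ tends to $2k$ as $d$ grows. Hendrey and Wood~\cite{HW19} showed that $M(k,d)\ge \frac{2d+2}{d+2}k$. For ordinary colorings with two colors and defect $1$, Borodin, Kostochka and Yancey~\cite{BKY13} found the exact threshold, which is $\frac{14}{5}$. Further results can be found in the survey by Wood~\cite{W18}.

The second direction concerns planar graphs. \v{S}krekovski~\cite{S00} asked for the least $g_d$ such that all planar graphs of girth at least $g_d$ are $(2,d)^*$-choosable. He proved that $6\le g_1\le 9$ and that $g_d=5$ for $d\ge4$. Havet and Sereni~\cite{HS06} deduced from their bound that $g_1\le 8$ and $g_2\le 6$.

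We study Problem~\ref{prob} for bipartite graphs. To our knowledge, the best bound for this class has been the larger of $2k-2$ and $\frac{2d+2}{d+2}k$. The following theorem, with $c=d+1$, improves on both whenever $k\ge2$ and $d\ge1$. For $c=1$ it is the theorem of Alon and Tarsi.

\begin{thm}\label{main}
Let $k$ and $c$ be positive integers, and let $G$ be a bipartite graph with $\mad(G)\le 2k-\frac{2}{c}$. Then $G$ can be colored from any lists of size $k$ so that every monochromatic component is a tree with at most $c$ vertices. In particular, $G$ is $(k,c-1)^*$-choosable.
\end{thm}

The hypothesis says that $c|E(H)|\le (kc-1)|V(H)|$ for every subgraph $H$ of $G$. It cannot be weakened by a single unit, even if we ask only for defect $c-1$ and forbid short cycles.

\begin{thm}\label{sharp}
For all $k\ge2$, $c\ge1$ and $g\ge3$, there is a bipartite graph $G$ of girth at least $g$ such that
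\begin{enumerate}[\rm (a)]
\item $G$ is not $(k,c-1)^*$-choosable;
\item $c|E(G)|=(kc-1)|V(G)|+1$;
\item $c|E(H)|\le(kc-1)|V(H)|$ for every proper subgraph $H$ of $G$.
\end{enumerate}
\end{thm}

By (b), such a graph has a cycle, and so has at least $g$ vertices. By (b) and (c), its maximum average degree is at most $2k-\frac2c+\frac{2}{cg}$. Hence, for $k\ge2$, the bipartite answer to Problem~\ref{prob} is exactly
\[
2k-\frac{2}{d+1},
\]
and the threshold for clustering $d+1$ is the same.

We do not solve Problem~\ref{prob} for all graphs, and Theorem~\ref{main} is false without the bipartite assumption. For example, join one vertex to all vertices of two disjoint copies of the path on three vertices. The resulting graph has maximum average degree $\frac{20}{7}<3$ and has no $2$-coloring with defect $1$.

Theorem~\ref{main} is a special case of a precoloring extension theorem. We adapt the notion of a superextendable subgraph, which was used for planar graphs by Xu~\cite{X08} and by Liu, Li and Yu~\cite{LLY15}. Call a coloring {\em $c$-good} if every monochromatic component is a tree with at most $c$ vertices. Given a list assignment $L$ of $G$, an induced subgraph $H$ is {\em $c$-superextendable} if every $L$-coloring of $H$ extends to an $L$-coloring of $G$ that is $c$-good on $G-V(H)$ and has no monochromatic edge between $H$ and $G-V(H)$. We write $e(S)$ for the number of edges inside a vertex set $S$, and $e(S,H)$ for the number of edges between $S$ and $H$.

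\begin{thm}\label{ext}
Let $L$ be a list assignment of a graph $G$, and let $H$ be an induced subgraph such that $G-V(H)$ is bipartite. If
\[
c\,\bigl(e(S)+e(S,H)\bigr)\le\sum_{v\in S}\bigl(c|L(v)|-1\bigr)\qquad\text{for all } S\subseteq V(G)\setminus V(H),
\]
then $H$ is $c$-superextendable.
\end{thm}

To obtain Theorem~\ref{main}, take $H$ to be empty. Theorem~\ref{ext} also applies to graphs that are not bipartite, as the next two corollaries show.

\begin{cor}\label{planar}
Let $G$ be a planar graph of girth at least $6$. If $G$ is bipartite, then it is $(2,1)^*$-choosable. If $C$ is a cycle of length $6$ or $7$ and $G-V(C)$ is bipartite, then $C$ is $2$-superextendable for any lists of size $2$, and again $G$ is $(2,1)^*$-choosable.
\end{cor}

\begin{cor}\label{odd}
Let $k\ge2$, $c\ge1$ and $\delta>0$. Let $G$ be a graph on $n$ vertices with $\mad(G)\le(2k-\frac2c)/(1+\delta)$ and with no odd cycle of length at most $2\log_{1+\delta}n+1$. Then $G$ has a $c$-good coloring from any lists of size $k$.
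\end{cor}

For every $d$, some bipartite planar graph of girth $4$ is not $(2,d)^*$-choosable (Proposition~\ref{girth4}). So, within bipartite planar graphs, the answer to \v{S}krekovski's question is $6$ for every $d\ge1$.

Our proof of Theorem~\ref{ext} is a weighted form of the kernel method of Bondy, Boppana and Siegel (see~\cite{AT92}). Instead of orienting an edge, we give it charge $c$ and split this charge between its ends in whole units. We then remove the color classes one at a time. The vertices of a class receive so little charge from the edges inside it that the components are small trees. Every other vertex that loses the color also loses at least $c$ units of charge, so the procedure can be repeated.

Section~\ref{prelim} fixes the notation. In Section~\ref{reduce} we construct the color classes. In Section~\ref{discharge} we distribute the charges and prove Theorem~\ref{ext} and its corollaries. Section~\ref{extremal} contains the examples.

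\section{Preliminaries}\label{prelim}

All graphs are finite and simple. The {\em maximum average degree} $\mad(G)$ is the maximum of $2e(S)/|S|$ over all nonempty $S\subseteq V(G)$. A {\em list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors. An {\em $L$-coloring} chooses a color $\varphi(v)\in L(v)$ for each $v$, and need not be proper. A {\em monochromatic component} is a component of the subgraph induced by one color class.

Fix a positive integer $c$. A {\em distribution} on $G$ assigns a nonnegative integer $w(v,u)$ to each ordered pair of adjacent vertices so that
\[
w(v,u)+w(u,v)=c.
\]
We regard $w(v,u)$ as the charge that $v$ receives from the edge $uv$. For $X\subseteq V(G)$, put
\[
w(v,X)=\sum_{u\in N(v)\cap X}w(v,u)\qquad\text{and}\qquad w(v)=w(v,V(G)).
\]
A distribution on $G$ restricts to a distribution on any subgraph. Each edge inside $X$ sends all of its charge to $X$, so
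\begin{equation}\label{count}
\sum_{v\in X}w(v,X)=c\,e(X).
\end{equation}

In a rooted tree, the {\em level} of a vertex is its distance from the root. A {\em complete $D$-ary tree} has all its leaves on one level, and each of its other vertices has $D$ children. The following result is needed only for the girth condition in Theorem~\ref{sharp}.

\begin{thm}[\cite{AKRWZ16}]\label{augmented}
For all positive integers $D$, $r$ and $g\ge3$, there is a graph of girth at least $g$ that is obtained from a complete $D$-ary tree by joining each leaf to $r$ distinct ancestors other than its parent.
\end{thm}

\section{Reducible configurations}\label{reduce}

In this section we show that a suitable distribution lets us color and delete an entire color class. For $c=1$, a distribution is an orientation, and the set in the first lemma is a kernel. The proof is the usual fixed-point iteration for kernels and stable matchings; see Fleiner~\cite{F03}.

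\begin{lem}\label{kernel}
Let $w$ be a distribution on a bipartite graph $G$. There is a set $I\subseteq V(G)$ such that $w(v,I)\le c-1$ for all $v\in I$, and $w(v,I)\ge c$ for all $v\notin I$.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the two sides of $G$. For $X\subseteq A$ and $Y\subseteq B$, define
\[
f(X)=\{v\in B: w(v,X)\le c-1\}\qquad\text{and}\qquad f'(Y)=\{v\in A: w(v,Y)\le c-1\}.
\]
Charges are nonnegative, so both maps reverse inclusion. Hence $f'\circ f$ preserves inclusion. It follows that the sequence given by $X_0=\emptyset$ and $X_{i+1}=f'(f(X_i))$ is nondecreasing, and so it reaches a set $X$ with $f'(f(X))=X$.

Let $Y=f(X)$ and $I=X\cup Y$. If $v\in B$, then $w(v,I)=w(v,X)$, and this is at most $c-1$ exactly when $v\in f(X)=Y$. If $v\in A$, then $w(v,I)=w(v,Y)$, and this is at most $c-1$ exactly when $v\in f'(Y)=X$.
\end{proof}

\begin{lem}\label{tree}
Let $w$ be a distribution on $G$, and let $I\subseteq V(G)$. If $w(v,I)\le c-1$ for all $v\in I$, then every component of $G[I]$ is a tree with at most $c$ vertices.
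\end{lem}

\begin{proof}
Let $X$ be the vertex set of a component of $G[I]$. By~\eqref{count},
\[
c\,e(X)\le(c-1)|X|.
\]
Hence $e(X)<|X|$, and the component is a tree. Substituting $e(X)=|X|-1$ gives $|X|\le c$.
\end{proof}

\begin{lem}\label{color}
Let $G$ be a bipartite graph with a list assignment $L$ and a distribution $w$. If $w(v)\le c|L(v)|-1$ for every vertex $v$, then $G$ has a $c$-good $L$-coloring.
\end{lem}

\begin{proof}
We use induction on $\sum_v|L(v)|$. We may assume that $G$ has a vertex. Since $w(v)\ge0$, no list is empty. Choose a color $\alpha$ that occurs in some list, and let $U=\{v:\alpha\in L(v)\}$. Apply Lemma~\ref{kernel} to $G[U]$ to get a set $I\subseteq U$.

Let $G'=G-I$, let $L'(v)=L(v)\setminus\{\alpha\}$, and let $w'$ be the restriction of $w$ to $G'$. If $v\in U\setminus I$, then
\[
w'(v)=w(v)-w(v,I)\le c|L(v)|-1-c=c|L'(v)|-1.
\]
If $v\notin U$, then $L'(v)=L(v)$ and $w'(v)\le w(v)$. So the induction hypothesis gives a $c$-good $L'$-coloring of $G'$. This coloring does not use $\alpha$. Color $I$ with $\alpha$. By Lemma~\ref{tree}, the resulting coloring of $G$ is $c$-good.
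\end{proof}

\section{Discharging procedure}\label{discharge}

It remains to move the charge from the edges to the vertices without overloading any vertex. The next lemma is Hakimi's orientation theorem~\cite{H65} for the multigraph in which each edge is repeated $c$ times. We include its short proof.

\begin{lem}\label{hakimi}
Let $m$ be an integer-valued function on $V(G)$ such that $c\,e(S)\le\sum_{v\in S}m(v)$ for all $S\subseteq V(G)$. Then $G$ has a distribution $w$ with $w(v)\le m(v)$ for every vertex $v$.
\end{lem}

\begin{proof}
Choose $w$ to minimize $\sum_v\max\{0,w(v)-m(v)\}$, and suppose that $w(x)>m(x)$ for some $x$. Let $S$ be the set of last vertices of paths $x=v_0,v_1,\ldots,v_t$, with $t\ge0$, such that $w(v_{i-1},v_i)>0$ for $1\le i\le t$.

Suppose that such a path ends at a vertex with $w(v_t)<m(v_t)$. For each $i$, move one unit of the charge of $v_{i-1}v_i$ from $v_{i-1}$ to $v_i$. This lowers $w(x)$ by one, raises $w(v_t)$ by one, and changes no other total. That contradicts the choice of $w$.

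Therefore $w(v)\ge m(v)$ for all $v\in S$, with strict inequality at $x$. By the definition of $S$, we have $w(v)=w(v,S)$ for all $v\in S$. Now~\eqref{count} gives $c\,e(S)>\sum_{v\in S}m(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Fix an $L$-coloring of $H$. For $v\notin V(H)$, obtain $L'(v)$ from $L(v)$ by deleting the colors of the neighbors of $v$ in $H$. Then $|L'(v)|\ge|L(v)|-e(\{v\},H)$. So for every $S\subseteq V(G)\setminus V(H)$,
\[
\sum_{v\in S}\bigl(c|L'(v)|-1\bigr)\ge\sum_{v\in S}\bigl(c|L(v)|-1\bigr)-c\,e(S,H)\ge c\,e(S).
\]
By Lemma~\ref{hakimi}, the graph $G-V(H)$ has a distribution $w$ with $w(v)\le c|L'(v)|-1$ for all $v$. By Lemma~\ref{color}, it has a $c$-good $L'$-coloring. This is the required extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{planar}]
By Euler's formula, $\mad(G)<3$. So the first statement is Theorem~\ref{main} with $k=c=2$.

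Now let $C$ be as in the second statement, and let $\ell\in\{6,7\}$ be its length. The girth condition shows that $C$ is induced. Take $S\subseteq V(G)\setminus V(C)$, and consider a plane embedding of $G[S\cup V(C)]$, with $p$ vertices, $q$ edges and $t$ faces. The boundary of every face contains a cycle, so every face has length at least $6$. If $\ell=7$, then the lengths of the faces on either side of $C$ have an odd sum, so at least two faces have length at least $7$. In both cases,
\[
2q\ge 6t+2(\ell-6).
\]
Since $t\ge q-p+2$, this gives $2q\le 3p-\ell$. Substituting $p=|S|+\ell$ and $q=e(S)+e(S,C)+\ell$, we get
\[
2\bigl(e(S)+e(S,C)\bigr)\le3|S|.
\]
By Theorem~\ref{ext}, the cycle $C$ is $2$-superextendable. Finally, coloring greedily along $C$ from lists of size $2$ creates at most one monochromatic edge. This coloring extends to a coloring of $G$ with defect $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
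Let $\rho=k-\frac1c$, and let $L$ be an assignment of lists of size $k$. Suppose that the statement fails, and let $G'$ be a minimal induced subgraph with no $c$-good $L$-coloring. We work in $G'$, and write $i(X)$ for the number of edges with at least one end in $X$.

We claim that $i(X)>\rho|X|$ for every nonempty set $X$ that induces a bipartite graph. Otherwise, take an inclusion-minimal $X$ for which this fails, and let $H=G'-X$. For every nonempty $S\subseteq X$, the choice of $X$ gives $i(X\setminus S)\ge\rho|X\setminus S|$. Hence
\[
e(S)+e(S,H)=i(X)-i(X\setminus S)\le\rho|S|.
\]
By Theorem~\ref{ext}, $H$ is $c$-superextendable. But $H$ has a $c$-good $L$-coloring by the minimality of $G'$, and hence so does $G'$. This contradiction proves the claim.

Fix a vertex of $G'$, and let $B_j$ be the set of vertices at distance at most $j$ from it. Put $R=\lfloor\log_{1+\delta}n\rfloor$. Since there is no odd cycle of length at most $2R+1$, the set $B_j$ induces a bipartite graph for every $j\le R$. For these $j$,
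\[
\rho|B_j|<i(B_j)\le e(B_{j+1})\le\frac{\rho}{1+\delta}|B_{j+1}|.
\]
Thus $|B_{R+1}|>(1+\delta)^{R+1}>n$, a contradiction.
\end{proof}

\section{Extremal graphs}\label{extremal}

In this section we prove Theorem~\ref{sharp}. The use of augmented trees comes from~\cite{AKRWZ16}, where the case $c=1$ is proved. Repeating a branch until one copy has no monochromatic edge to its root is a standard device in defective coloring; see~\cite{W18}. Here the branching is chosen so that the charge count is exact at every vertex but one.

Fix $k\ge2$, $c\ge1$ and $g\ge3$. Apply Theorem~\ref{augmented} with $D=(kc)^2$ and $r=(k-2)+c(k-1)$. Let $G_0$ be the resulting graph, let $T_0$ be its underlying tree, and let $h$ be the level of the leaves of $T_0$. Note that $h\ge2$.

Let $T$ be the rooted tree with levels $0,1,\ldots,2h+1$ in which
\begin{enumerate}[(T1)]
\item the root has $kc$ children;
\item every vertex on levels $1,\ldots,2h-1$ has $(k-1)c$ children;
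\item every vertex on level $2h$ has $c$ children.
\end{enumerate}
Call a vertex {\em deep} if it is on level $2h$ or $2h+1$, and {\em shallow} otherwise.

We define a map $\pi\colon V(T)\to V(T_0)$ from the top down. The root is mapped to the root. A vertex on an odd level has the same image as its parent. A vertex $x$ on an even level less than $2h$ has at most $D$ grandchildren, and we map them injectively to the children of $\pi(x)$. Each nonempty fiber of $\pi$ then consists of one vertex on an even level together with its children.

Let $y$ be a vertex on level $2h$. Then $\pi(y)$ is a leaf of $T_0$. Its $r$ neighbors in $G_0$ other than its parent are the images of distinct ancestors $a_1,\ldots,a_r$ of $y$. These lie on even levels not exceeding $2h-4$. We add the following {\em back edges}.
\begin{enumerate}[(E1)]
\item For $1\le j\le k-2$, join $y$ to the child of $a_j$ that is an ancestor of $y$.
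\item Split $a_{k-1},\ldots,a_r$ into $c$ groups of size $k-1$, one for each child of $y$. Join each child to the vertices of its group.
\end{enumerate}
Let $G$ be the graph obtained from $T$ by doing this for every $y$. Every deep vertex of $G$ has exactly $k-1$ shallow neighbors, and all of them are its ancestors.

\begin{lem}\label{girth}
The graph $G$ is bipartite and has girth at least $g$.
\end{lem}

\begin{proof}
Every edge joins an even level to an odd level, so $G$ is bipartite. Each fiber of $\pi$ induces a star. The edges between different fibers are mapped injectively to edges of $G_0$: tree edges go to edges of $T_0$, and the back edge corresponding to $a_j$ goes to $\pi(y)\pi(a_j)$. Hence the edges of a cycle of $G$ that join different fibers are mapped to a nonempty closed trail in $G_0$. This trail contains a cycle, so it has at least $g$ edges.
\end{proof}

\begin{lem}\label{density}
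The graph $G$ satisfies {\rm (b)} and {\rm (c)} of Theorem~\ref{sharp}.
\end{lem}

\begin{proof}
Give each edge charge $c$, and use the following rules.
\begin{enumerate}[(R1)]
\item Each edge of $T$ sends $1$ to the parent and $c-1$ to the child.
\item Each back edge sends $c$ to its deep end.
\end{enumerate}
The root receives $kc$. Every other vertex receives $c-1$ from the edge to its parent, and a further $(k-1)c$ as follows. A shallow vertex receives $1$ from each of its $(k-1)c$ child edges. A vertex on level $2h$ receives $c$ in total from its child edges and $(k-2)c$ from back edges. A vertex on level $2h+1$ receives $(k-1)c$ from back edges. So every vertex except the root receives $kc-1$, which proves (b).

Let $H$ be a subgraph with $c|E(H)|\ge(kc-1)|V(H)|+1$. The edges of $H$ send all their charge to vertices of $H$. Hence $H$ contains the root, and it contains every edge of $G$ that sends a positive charge to a vertex of $H$. By (R1) and induction on the level, $H$ contains $T$. By (R2), it also contains every back edge. Thus $H=G$, which proves (c).
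\end{proof}

\begin{lem}\label{lists}
The graph $G$ is not $(k,c-1)^*$-choosable.
\end{lem}

\begin{proof}
Choose pairwise disjoint sets $P(x)$ of nonzero colors, one for each shallow vertex $x$. The set $P(x)$ has size $k$ if $x$ is the root, and size $k-1$ otherwise. By (T1) and (T2), we can label the children of $x$ with the colors of $P(x)$ so that each color is used exactly $c$ times. If $v$ is a proper descendant of a shallow vertex $x$, let $\lambda(x,v)$ be the label of the child of $x$ on the path from $x$ to $v$ in $T$. Define
\[
L(v)=\begin{cases}
P(v) & \text{if $v$ is the root},\\
P(v)\cup\{\lambda(x,v)\} & \text{if $v$ is shallow and has parent $x$},\\
\{0\}\cup\{\lambda(x,v): x\text{ is a shallow neighbor of }v\} & \text{if $v$ is deep}.
\end{cases}
\]
The sets $P(x)$ are disjoint, so every list has size $k$.

Suppose that $\varphi$ is an $L$-coloring with defect $c-1$. We construct a path $x_0,x_1,\ldots,x_{2h}$ down $T$ from the root $x_0$, such that for every $i<2h$:
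\begin{enumerate}[(i)]
\item $\lambda(x_i,x_{i+1})=\varphi(x_i)$;
\item no neighbor of $x_i$ in $G$ that is $x_{i+1}$ or a descendant of $x_{i+1}$ has color $\varphi(x_i)$.
\end{enumerate}
Assume that $x_i$ has been chosen, with $i<2h$. Then $\varphi(x_i)\in P(x_i)$. This is clear for $i=0$. For $i>0$, conditions (i) and (ii) for $i-1$ give $\varphi(x_i)\ne\varphi(x_{i-1})=\lambda(x_{i-1},x_i)$. Hence $x_i$ has $c$ children labeled $\varphi(x_i)$, and their subtrees are disjoint. At most $c-1$ neighbors of $x_i$ have color $\varphi(x_i)$, so one of these subtrees contains no such neighbor. Let $x_{i+1}$ be the root of that subtree.

Now let $v$ be $x_{2h}$ or one of its children. Every shallow neighbor of $v$ is some $x_i$ with $i<2h$. By (i) and (ii), $\varphi(v)\ne\varphi(x_i)=\lambda(x_i,v)$. So $\varphi(v)=0$. Thus $x_{2h}$ has $c$ neighbors of its own color, a contradiction.
\end{proof}

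Lemmas~\ref{girth}, \ref{density} and~\ref{lists} prove Theorem~\ref{sharp}. A simpler version of the same construction shows that the girth in Corollary~\ref{planar} cannot be lowered, whatever the defect.

\begin{prop}\label{girth4}
For every $d\ge0$, there is a bipartite planar graph that is not $(2,d)^*$-choosable.
\end{prop}

\begin{proof}
Take vertices $u$ and $v$ with lists $\{1,2\}$ and $\{3,4\}$. For each pair $(\alpha,\beta)\in\{1,2\}\times\{3,4\}$, add $2d+1$ disjoint copies of $K_{1,d+1}$. In each copy, join the center to $u$ and give it the list $\{0,\alpha\}$. Join each leaf to $v$ and give it the list $\{0,\beta\}$. The resulting graph is bipartite and series-parallel, hence planar.

Consider a coloring from these lists with defect $d$, in which $u$ has color $\alpha$ and $v$ has color $\beta$. At most $2d$ of the copies for $(\alpha,\beta)$ contain a vertex colored $\alpha$ or $\beta$. So one copy is colored entirely with $0$, and its center has $d+1$ neighbors of its own color, a contradiction.
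\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRWZ16} N. Alon, A. Kostochka, B. Reiniger, D. B. West and X. Zhu, Coloring, sparseness and girth, {\em Israel J. Math.} 214 (2016), 315--331.

\bibitem{AT92} N. Alon and M. Tarsi, Colorings and orientations of graphs, {\em Combinatorica} 12 (1992), 125--134.

\bibitem{BKY13} O. V. Borodin, A. Kostochka and M. Yancey, On $1$-improper $2$-coloring of sparse graphs, {\em Discrete Math.} 313 (2013), 2638--2649.

\bibitem{EH99} N. Eaton and T. Hull, Defective list colorings of planar graphs, {\em Bull. Inst. Combin. Appl.} 25 (1999), 79--87.

\bibitem{F03} T. Fleiner, A fixed-point approach to stable matchings and some applications, {\em Math. Oper. Res.} 28 (2003), 103--126.

\bibitem{H65} S. L. Hakimi, On the degrees of the vertices of a directed graph, {\em J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{HS06} F. Havet and J.-S. Sereni, Improper choosability of graphs and maximum average degree, {\em J. Graph Theory} 52 (2006), 181--199.

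\bibitem{HW19} K. Hendrey and D. R. Wood, Defective and clustered choosability of sparse graphs, {\em Combin. Probab. Comput.} 28 (2019), 791--810.

\bibitem{LLY15} R. Liu, X. Li and G. Yu, A relaxation of the Bordeaux Conjecture, {\em European J. Combin.} 49 (2015), 240--249.

\bibitem{S99} R. \v{S}krekovski, List improper colourings of planar graphs, {\em Combin. Probab. Comput.} 8 (1999), 293--299.

\bibitem{S00} R. \v{S}krekovski, List improper colorings of planar graphs with prescribed girth, {\em Discrete Math.} 214 (2000), 221--233.

\bibitem{W18} D. R. Wood, Defective and clustered graph colouring, {\em Electron. J. Combin.} (2018), Dynamic Survey DS23.

\bibitem{X08} B. Xu, On $(3,1)^*$-coloring of plane graphs, {\em SIAM J. Discrete Math.} 23 (2008), 205--220.

\end{thebibliography}

\end{document}
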